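\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\np{\noindent}
\def\pf{\np{\bf Proof:} \ }
\def\endpf{$\|$ \bigskip}
\def\R{\mathbb{R}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}

\begin{document}
\title{Families of holonomic knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Birman and Wrinkle proved that holonomic knots of the same type can be joined by a holonomic isotopy. Our main result is that the inclusion of the space of holonomic links in the space of all smooth links in $\R^3$ is 2-connected. In particular, every isotopy between holonomic knots can be deformed to a holonomic isotopy, which is unique up to holonomic homotopy. The proof uses a form of Markov's theorem that includes the relations among Markov moves. We also show that, for links, the result cannot be improved: there are essential 2-spheres of holonomic links which are null-homotopic among smooth links.
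\end{abstract}

\section{Introduction:}

Let $M$ be a disjoint union of finitely many oriented circles, and let $\cE$ be the space of smooth embeddings $\gamma=(x,y,z):M\to\R^3$. We call $\gamma$ {\em holonomic} if
$$x'=\omega y,\qquad y'=\omega z$$
for some smooth positive function $\omega$. In the time $\int\omega$, each component is then the curve $(f,f',f'')$ of a periodic function $f$. Different components may have different periods. We write $\cH\subset\cE$ for the space of holonomic links. For knots, $\cH$ deformation retracts, by changes of time, onto the space studied in \cite{BW}, where the coordinates differ from ours by a rotation.

Two features of these links will be used constantly.
\begin{enumerate}
\item[(1)] The link moves to the right in the {\em upper} half-space $y>0$, and to the left in the {\em lower} one. On each strand $v=y^2/2$ is a function of $x$, and $dv/dx=z$. So two strands in the same half-space are disjoint exactly when their graphs of $v$ are nowhere tangent.
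\item[(2)] The zeros of $y$ are the critical points of $f$. Maxima have $z<0$ and minima have $z>0$. A degenerate critical point lies on the $x$ axis, and $f'''\ne0$ there because $\gamma$ is an immersion. We call it a {\em pinch}, upper if $f'''>0$ and lower if $f'''<0$. Under perturbation a pinch disappears or opens into a small loop.
\end{enumerate}

Holonomic links were introduced by Vassiliev \cite{Vass}. He showed that every link type in $\R^3$ has a holonomic representative, and that in $\R^n$, $n>3$, the holonomic links have the homotopy type of the space of all links. His question about uniqueness in $\R^3$ was answered by Birman and Wrinkle:

\medskip
\np{\bf Theorem \cite{BW}:} {\it Holonomic knots which are isotopic are holonomically isotopic.}
\medskip

\np Their proof replaces the given isotopy by some chain of Markov moves, so it gives information about $\pi_0$ only. Later Ekholm and Wolff \cite{EW} studied isotopies without pinches, and found new invariants for them. We know of no earlier result on the higher homotopy groups of $\cH$. We prove the following.

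\begin{theorem}\label{main}
For any number of components, the inclusion $\cH\to\cE$ is 2-connected. That is, it induces a bijection on $\pi_0$, and at every base point an isomorphism on $\pi_1$ and a surjection on $\pi_2$.
\end{theorem}

\begin{theorem}\label{sharp}
Consider a link type with at least two components, one of which is a split unknot. For this type the kernel of $\pi_2(\cH)\to\pi_2(\cE)$ contains an element of infinite order. Hence, for links of two or more components, the inclusion is not 3-connected, and Vassiliev's homotopy equivalence fails in $\R^3$.
\end{theorem}

\np For example, Theorem \ref{main} and Hatcher's theorem \cite{Hat} show that the space of holonomic unknots has fundamental group $\mathbb{Z}/2$. Theorem \ref{sharp} needs two components. We do not know whether the inclusion is a weak homotopy equivalence for knots.

In \S2 we describe Markov moves as paths of links, and prove Theorem 0, which determines the homotopy type of the space of holonomic links without pinches. In \S3 we prove Markov's theorem with two parameters and deduce Theorem \ref{main}. Theorem \ref{sharp} is proved in \S4.

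\medskip
\np{\bf Remark:} Passing through closed braids, and creating twists where the strands turn back, are the ideas of \cite{BW}. Lemma \ref{twist} is a continuous version of their use of Garside's $\Delta$. Moving the axis to suit the link goes back to Morton's threading \cite{Mor}, and Lemma \ref{approx} is a one-dimensional convex integration in the sense of \cite{Gro}.

\section{Background and notation:}

We compose paths from left to right, and $\Pi(X)$ is the fundamental groupoid of $X$. Isotopies are often described by their images. The parametrization by $M$ is then carried along, which involves only contractible choices.

\medskip
\np{\bf The contributions of Vassiliev and Garside.} We need three facts from \cite{Vass} and \cite{Gar}; see also \cite[\S2]{BW}.
\begin{enumerate}
\item[(V1).] Over an interval of $x$ without critical values, the upper strands of a holonomic link form a braid word whose crossings all have one sign. The relations of the braid monoid are realized by holonomic isotopies over that interval.
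\item[(V2).] At the right end of a holonomic closed braid, where the strands turn back, a holonomic isotopy inserts any generator in the upper word and its inverse in the lower word.
\item[(G).] In the monoid of positive braids on $k$ strands, the full twist $\Delta_k^2$ is central, and has a word beginning with any given generator. Also $\Delta_{k+1}^2$ is $\Delta_k^2$ times a positive word.
\end{enumerate}

\np{\bf Markov moves as paths.} Use cylindrical coordinates $(r,\theta,z)$. A {\em closed braid} is a link which misses the axis and has $\theta'>0$. A {\em page} is a half-plane $\theta=\mbox{const}$.

Suppose that a link meets a solid cylinder around a segment of the axis in a single arc, along which $z'\neq0$. We call the arc a {\em pin}, positive or negative according to the sign of $z'$. It may be replaced by any other such arc with the same germs at the ends, and these {\em fillings} form a convex set. A filling is {\em braided} if $\theta'>0$ on it; its {\em winding} is the total change of $\theta$. The braided fillings of given winding are also convex, in the coordinates $(r,\theta)$. We use this to identify closed braids which differ by such fillings.

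An {\em arc} for a closed braid $\beta$ is an embedded arc $a$ in a page, running from $\beta$ to the axis and otherwise missing both, together with a sign. Push a short piece of $\beta$ along $a$, through closed braids, until it is a pin of that sign and $a$ is radial. Then pass linearly to a braided filling whose winding is larger by $2\pi$. This gives a path $s_a$ in $\cE$ from $\beta$ to its stabilization $\beta_a$, and the choices are contractible. If $b$ is disjoint from $a$, then $b|a$ denotes $b$ regarded as an arc for $\beta_a$. There are two evident relations.
\begin{enumerate}
\item[(R1).] For a path $(\beta^t,a^t)$ of closed braids with arcs, $s_{a^0}\,[\beta^t_{a^t}]=[\beta^t]\,s_{a^1}$.
\item[(R2).] For disjoint arcs, $s_a\,s_{b|a}=s_b\,s_{a|b}$.
\end{enumerate}
A {\em word} is a product of paths $s_a^{\pm1}$ and homotopy classes of paths of closed braids.

\medskip
\np{\bf From diagrams to closed braids.} Let $\cB$ be the set of links such that $x'=\omega y$ for some $\omega>0$, and such that no two zeros $t_1,t_2$ of $y$ satisfy
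\begin{equation}\label{blocked}
z(t_1)=z(t_2),\qquad x(t_1)<x(t_2),\qquad y'(t_1)\le0\le y'(t_2).
\end{equation}
So at each height the minima of $x$ lie to the left of the maxima, with at most one degenerate critical point between them. At a degenerate critical point $z'\ne0$. It follows that $\cB$ is open among the links with $x'=\omega y$. The shear $z\mapsto z+\eta x$, $\eta>0$, carries $\cH$ into $\cB$.

Given a compact family in $\cB$, choose functions $\xi(z)$, smooth in the parameter, such that $q=\xi(z)-x$ is a positive multiple of $y'$ near the zeros of $y$. Locally one takes $\xi$ between the minima and the maxima; near a degenerate critical point one puts $\xi(z(t))=x(t)+y'(t)$. The choices are convex, so they patch. Shear the curve $q=y=0$ to the vertical axis, and let $\theta=\arg(q+iy)$. The link meets this axis exactly at its degenerate critical points. For a sheared holonomic link we take $\xi=z/\eta$, so that the axis is the original $x$ axis.

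Put $\theta_\epsilon=\arg(\epsilon q+iy)$ and $\Theta=\theta_\epsilon+\kappa x\sin\theta_\epsilon$. Here $\kappa>0$ is so small that $\kappa|x|<1$ on a large cylinder around the axis containing the family. Then
$$d\Theta=(1+\kappa x\cos\theta_\epsilon)\,d\theta_\epsilon+\kappa\sin\theta_\epsilon\,dx,$$
which is positive on the circles around the axis. Along the link the second term is non-negative, and the first is positive near the simple zeros of $y$. Away from the zeros of $y$ the first term is $O(\epsilon)$ and the second is bounded below. So for small $\epsilon$ the function $\Theta$ increases along the link, except near degenerate critical points. Slide along the circles so as to replace $\theta$ by $\Theta$, cutting off very near the axis. We call the whole isotopy {\em straightening}.

A link without degenerate critical points straightens to the closed braid that one reads from the slices $x=\mbox{const}$, first in $y>0$ and then in $y<0$. Its minima lie in the page $\theta=0$ and its maxima in the page $\theta=\pi$. A degenerate critical point lies in a pin, since $z'\ne0$ there and the sliding preserves $r$ and $z$. The birth of two critical points adds $2\pi$ to the winding of this pin. Hence a generic path in $\cB$, or in $\cH$, straightens to a word. Upper pinches give positive arcs and lower pinches give negative arcs.

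\medskip
\np{\bf Flat braids.} A {\em flat braid} consists of two sets of $n$ disjoint graphs $x\mapsto(v_i(x),z_i(x))$ over $[-2,2]$, the upper and lower {\em sheets}, which coincide for $|x|\ge1/2$. It is thus a loop of configurations in the plane. It is {\em holonomic} if $z_i=dv_i/dx$. For $V=\lambda(1-x^2)$ and large $\lambda$, the points
\begin{equation}\label{flat}
\Big(x,\ \pm\sqrt{2(v_i+V)},\ z_i+dV/dx\Big),
\end{equation}
with the sign given by the sheet, form a link. It is holonomic if the flat braid is. Its maxima have $z<0$ and its minima have $z>0$, so it straightens around the $x$ axis, and the result is the given loop of configurations. In this way flat braids are weakly equivalent to closed braids.

\begin{lemma}\label{twist}
The inclusion of holonomic flat braids in all flat braids is a weak homotopy equivalence. Let $\psi$ be a function on each sheet with $d\psi/dx>0$, the two agreeing for $|x|\ge1/2$. Then the same holds if we impose any condition on the values of the $v_i$ at the zeros of $\psi$.
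\end{lemma}

\pf In this proof a prime means $d/dx$. Write $(\nu,\zeta)$ for the difference of two graphs on one sheet. Call a flat braid {\em positive} if $\zeta\nu'>0$ wherever $\nu=0$. The linear homotopy from $z_i$ to $v_i'$ is a deformation retraction of positive flat braids onto holonomic ones. So it suffices to make a compact family positive while keeping a given compact positive subfamily positive.

Multiply the $z_i$ by a small $\epsilon>0$. Then rotate the plane over $x$ through the angle $\phi=N\psi(x)$, letting $N$ increase from $0$. The differences become
$$\tilde\nu=\nu\cos\phi+\epsilon\zeta\sin\phi,\qquad\tilde\zeta=-\nu\sin\phi+\epsilon\zeta\cos\phi,$$
and
$$\tilde\zeta\tilde\nu'-\tilde\nu\tilde\zeta'=\epsilon(\zeta\nu'-\nu\zeta')+\phi'(\nu^2+\epsilon^2\zeta^2).$$
For large $N$ this is positive everywhere. On the subfamily there is $\delta>0$ such that $\zeta\nu'-\nu\zeta'>0$ where $|\nu|\le\delta$. If $|\nu|>\delta$ and $\tilde\nu=0$, then $|\phi|\ge1$ provided $\epsilon$ is small. So $\phi'\ge c=\min\psi'/\max|\psi|$, and the expression is at least $c\delta^2-O(\epsilon)>0$. Thus the subfamily is positive for all $N\ge0$. No step changes the $v_i$ at a zero of $\psi$. \endpf

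\np Let $\cH^0\subset\cH$ consist of the links without pinches, the framed holonomic links of \cite{EW}.

\medskip
\np{\bf Theorem 0:} {\it Straightening is a weak homotopy equivalence from $\cH^0$ to the space of closed braids. In particular, framed holonomic knots are classified by conjugacy classes of braids.}
\medskip

\np{\bf Proof of Theorem 0:} By Lemma \ref{twist} it suffices to deform a compact family in $\cH^0$ to one of the form (\ref{flat}). A $C^2$-small change makes $f$ quadratic near its critical points. The two graphs of $v$ which end at a critical point then agree near it, and are straight. Prolong both by the same straight ray into $v<0$. Different critical points give different lines, so no tangencies appear.

Add a growing constant to all the graphs, and keep the part with $v\ge0$. This is an isotopy in $\cH^0$ which moves the minima into $x<0$ and the maxima into $x>0$. Scale the links into $|x|<1/2$, and add $\lambda(1-x^2)$ to the prolonged graphs, with $\lambda$ growing from $0$. Each ray stays monotone, so this too is an isotopy in $\cH^0$. It ends in the form (\ref{flat}). \endpf

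\section{The proofs:}

\subsection{Markov's theorem with two parameters}

Here $P$ is an interval or a disc, and a prime is the derivative along $M$.

\begin{lemma}\label{approx}
Let $u,G,z$ be smooth functions on $P\times M$, and let $U$ be a compact set on which $u'G>0$. Assume that for no $p$ is $z$ constant on an arc. Assume also that, for $p$ near $\partial P$, $u$ is non-constant on each circle and $u'$ is a positive multiple of $G$. Given $\epsilon>0$, there are smooth functions $F(p,z)$ and $\tilde u(p,t)$, with $F=0$ and $\tilde u=u$ near $\partial P$, such that:
\begin{enumerate}
\item[(a)] $\tilde u'=\tau\,(G+F(p,z))$ with $\tau>0$.
\item[(b)] $|\tilde u-u|<\epsilon$.
\item[(c)] If $[t_1,t_2]$ is an arc in $U$ with $z(t_1)=z(t_2)$, then $\tilde u(t_2)-\tilde u(t_1)$ has the sign of $u'$. If $z'=0$ at a point of $U$, then $\tilde u'$ has the sign of $u'$ there.
\end{enumerate}
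\end{lemma}

\pf Let $P_1$ be the complement of a thin open collar of $\partial P$, and fix a small $\delta$. For $p\in P_1$ choose two finite sets of regular values of $z$, the positive and negative {\em levels}, so that every open arc of length $\delta$ crosses levels of both kinds. These properties persist near $p$. Cover $P_1$ by finitely many such neighborhoods, which miss $\partial P$ and use different levels. Let $F$ be a sum of narrow bumps in $z$, one at each level, with the sign of the level and height greater than $\max|G|$. Each is cut off in $p$ to its own neighborhood, so that the sets where the cutoffs equal $1$ still cover $P_1$. Put $\tilde G=G+F$. Then $F=0$ near the critical points of $z$, and for $p\in P_1$ the function $\tilde G$ takes both signs on every arc of length $\delta$.

For fixed $p$ the solutions of (a)--(c) form a convex set. Conditions (b) and (c) are $C^1$-open, since (c) prescribes the sign of a difference quotient on a compact set. If $\int\tau\tilde G$ over a circle is small, we can make it zero by replacing $\tau$ with $\tau(1+k\tilde G)$ for a small constant $k$. Therefore a solution with $\tau\ge0$ can be perturbed to one with $\tau>0$, and a solution extends to nearby $p$. By a partition of unity it is enough to find, for each $p$, a solution with $\tau\ge0$.

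Let $p\in P_1$. Cut $M$, at regular points of $z$, into arcs of length between $\delta$ and $3\delta$. Let $\tilde u=u$ at the cuts, and let $\tilde u$ be constant on each arc except for one monotone step, placed where $\tilde G$ has the required sign. For small $\delta$, (b) holds and $u'G>0$ on the arcs which meet $U$. On those arcs move a small part of the step to a neighborhood of the critical points of $z$, where $\tilde G=G$. Now $\tilde u$ is monotone along the arcs of $U$, with $\tilde u'\ne0$ at the critical points of $z$. Rolle's theorem gives (c).

For $p$ in the collar, multiply $u'$ by a cutoff which vanishes on the support of $F$, and equals $1$ outside a slightly larger set containing no critical point of $z$. Correct the integral as above. If the bumps are narrow enough, (b) and (c) hold. \endpf

\begin{proposition}\label{markov}
Every path in $\cE$ between links of $\cH^0$ is homotopic, relative to its ends, to a word. If a generic loop in $\cH$ bounds a disc in $\cE$, then that disc can be deformed so as to exhibit the word of the loop as a consequence of {\rm(R1)} and {\rm(R2)}.
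\end{proposition}

\pf We have a family over $P$, which we may take to be holonomic near $\partial P$. After a perturbation, $z$ is never constant on an arc. We deform the family into $\cB$ in three steps.

\medskip
{\em Step 1: we achieve $x'=\omega y$.} Let $\Gamma=\{y'=z'=0\}\subset P\times M$. It splits into $\Gamma_+$ and $\Gamma_-$ by the sign of $x'$. Near $\partial P$ we have $x'y>0$ on $\Gamma$. Elsewhere we may assume that $\Gamma_+$ and $\Gamma_-$ have disjoint images under $(p,t)\mapsto(p,z)$, since they have dimension at most $1$ and $\dim P\le2$. So a shear $y\mapsto y+F_0(p,z)$, trivial near $\partial P$, gives $x'y>0$ on all of $\Gamma$.

Let $U$ be a compact neighborhood of $\Gamma$ with $x'y>0$, and apply Lemma \ref{approx} with $u=x$ and $G=y$. The linear homotopy from $x$ to $\tilde x$ is an isotopy when $\epsilon$ is small. Indeed, consider two points with the same $(y,z)$. If they are joined by an arc in $U$, (c) preserves their order in $x$. All other such pairs stay away from the diagonal, so their values of $x$ differ by a definite amount, and (b) applies. By (c) the curves also remain immersed along $\Gamma$. Finish with the shear $y\mapsto y+F(p,z)$.

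\medskip
{\em Step 2: we achieve in addition $y'=\tau g_p(z)$, where $\tau>0$ and $g_p(z)=z$ near $\partial P$.} Let $\Gamma'=\{y=z'=0\}$. On it $y'\ne0$. After perturbing $z$ away from $\partial P$, we find as in Step 1 a function $G(p,z)$, equal to $z$ near $\partial P$, with $y'G>0$ on a compact neighborhood $U$ of $\Gamma'$. Apply Lemma \ref{approx} with $u=y$, and put $g_p=G+F$. Define $\tilde x$ by $\tilde x'=\omega(1+k\tilde y)\tilde y$, keeping its value at one point of each circle and choosing $k$ to make it periodic. For small $\epsilon$, $\tilde x$ is $C^1$-close to $x$.

The linear homotopy from $(x,y)$ to $(\tilde x,\tilde y)$ is again an isotopy. Arcs in $U$ stay embedded by (c). Away from $\Gamma'$ the curve $(x,z)$ is an immersion, so short arcs there stay embedded. The remaining pairs of points are a definite distance apart.

\medskip
{\em Step 3: we enter $\cB$.} We may assume that no two zeros of $y$ lie at a common height where $g_p=dg_p/dz=0$. For this imposes five equations on $(p,t_1,t_2)$, and we can perturb $z$, $g_p$, $\tau$ and the mean of $y$, restoring periodicity as before. Now apply
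$$z\longmapsto z+\eta\,x\,\frac{dg_p}{dz}.$$
Near $\partial P$ this is the shear of \S2. Suppose that (\ref{blocked}) occurs for arbitrarily small $\eta>0$, and pass to a limit. The two points cannot merge, as the limit would not be immersed. So they tend to distinct zeros of $y$, with $x_1<x_2$, at a height $z_0$ where $g_p=0$. The slope $d$ of $g_p$ at $z_0$ is non-zero. Equality of the sheared heights gives
$$g_p(z_1)-g_p(z_2)=\eta\,\big((x_2-x_1)d^2+o(1)\big)>0.$$
But (\ref{blocked}) says that $g_p(z_1)\le0\le g_p(z_2)$. So for small $\eta$ the family lies in $\cB$.

\medskip
Make the family generic in $\cB$ and straighten it. For an interval we obtain a word. In a disc, the parameters at which $y$ has a multiple zero form a curve with finitely many cusps and double points. Each complementary region is a family of closed braids. Each smooth piece of the curve gives (R1). A double point involves two disjoint pins and gives (R2). Near a cusp everything happens in one pin, so the two branches are stabilizations along radial arcs of that pin, and they agree by (R1). \endpf

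\subsection{Holonomic stabilizations}

Let $X\subset\cH$ be an open set which contains every link with at most one pinch, and every link with exactly two pinches and no local minimum of $x$ at a level between them. For Theorem \ref{main} one takes $X=\cH$, but \S4 needs a smaller set. By Theorem 0 we may regard closed braids and their isotopies as objects and morphisms of $\Pi(X)$. Our aim is to represent the $s_a$ in $\Pi(X)$ so that (R1) and (R2) hold.

The difficulty is that holonomic stabilizations of a given sign occur in only half of the pages. So we first work with {\em lifted arcs}, that is, arcs $a$ with a real number $\theta_a$ representing the angle of the page. The arc of a holonomic stabilization has a {\em standard} lift, which lies in $(0,\pi)$ for an upper pinch and in $(\pi,2\pi)$ for a lower one.

\begin{lemma}\label{edges}
To each lifted arc one can assign a morphism $\Psi(a):\beta\to\beta_a$ of $\Pi(X)$, homotopic to $s_a$ in $\cE$, so that {\rm(R1)} holds for paths of lifted arcs. Every holonomic stabilization equals $\Psi$ of its arc, with the standard lift.
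\end{lemma}

\pf We treat positive arcs; the negative case is symmetric. Take a holonomic flat braid whose upper sheet has a unique lowest strand at $x=0$. In the link (\ref{flat}), push this strand down to the $x$ axis near $x=0$ and open a small loop. No other strand is in the way. We call this a {\em model} stabilization.

The models map by a weak equivalence to the space of closed braids with a positive lifted arc. Indeed, a family of lifted arcs can be rotated into the page of the upper slice $x=0$. The arcs can then be put in standard position by isotopies of the page, because the arcs from the interior to the boundary of a half-plane form a contractible space. What remains is a family of flat braids with a unique lowest strand at $x=0$, and Lemma \ref{twist} applies with $\psi=x$.

Define $\Psi(a)$ by joining $a$ to a model and transporting the model along the resulting braid isotopies. Any path between two models is homotopic to a path of models, and that sweeps out a rectangle of links with at most one pinch. Hence $\Psi$ is well defined and satisfies (R1).

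For the last assertion we must join any link with a single upper pinch to a model, through links with a single pinch. Put the pinch at $x=0$ and make the rest generic. If all minima lie in $x<0$ and all maxima in $x>0$, lift the pinched strand slightly and use the deformation in the proof of Theorem 0. The strand stays lowest at $x=0$, so we reach a model.

In general, suppose there are minima in $x>0$. A maximum can be moved to the right, or a minimum to the left, by prolonging its two branches along a very thin sliver, as long as it does not reach the pinch. The sliver has small slope and the other strands near the $x$ axis do not, so there are no tangencies. In this way move the maxima in $x>0$ to the right of all minima. Then move the first minimum in $x>0$ to the left, until no upper crossing lies between it and the pinch.

By (V2), insert a full twist of the upper strands at the right end. By (V1) and (G) it can be moved to the left past crossings. When it meets a minimum, it splits off a full twist on the other strands, and that passes above the minimum. So we can bring a full twist next to our first minimum, and rewrite it to begin with the crossing of the two lowest strands. The strand leaving the minimum now crosses the pinched strand at once. Bring this crossing close to the pinch, making the first graph of $v$ a short steep segment. The pinched strand has slope near zero, so the segment can be translated to the left across the pinch.

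This lowers the number of minima in $x>0$, and no maximum crosses $x=0$. Maxima in $x<0$ are removed in the same way, by the symmetry $f(t)\mapsto-f(-t)$. \endpf

\np Say that two disjoint lifted arcs {\em commute} if $\Psi(a)\Psi(b|a)=\Psi(b)\Psi(a|b)$. By Lemma \ref{edges} this property is constant along paths of such pairs.

\begin{lemma}\label{squares}
Disjoint lifted arcs $a,b$ commute in each of the following cases.
\begin{enumerate}
\item[(S1).] $a$ is positive, $b$ is negative and $0\le\theta_b-\theta_a\le2\pi$.
\item[(S2).] They have the same sign and $\theta_a=\theta_b$.
\item[(S3).] They are neighboring radial arcs of a pin, both with the sign of the pin, and their lifts are close.
\end{enumerate}
\end{lemma}

\pf In each case we join the pair to a holonomic link with two pinches and no minimum between them. Resolving the pinches independently then gives the required square in $X$.

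(S1) After a perturbation the inequalities are strict. Choose distinct $x_1,x_2\in(-1/2,1/2)$, in the order in which $a$ and $b$ meet the axis. By an isotopy we obtain a flat braid in which $a$ descends from the unique lowest strand of the upper sheet at $x_1$, and $b$ from that of the lower sheet at $x_2$, with standard lifts. Apply Lemma \ref{twist} with $\psi$ vanishing at these two places. Then push both strands to the $x$ axis.

(S2) Rotate until $\theta_a=\theta_b=\pi$. This page is the half-plane $y=0$, $z<0$ of the maxima. By an isotopy we obtain a flat braid in which $a$ and $b$ are the segments parallel to the $z$ axis joining two maxima to the $x$ axis, and the values $v_i(1)$ are distinct. Apply Lemma \ref{twist} with $\psi=x-1$. For large $\lambda$ the maxima stay at distinct levels, so the segments persist. Now move the two maxima along these segments until they are very near the $x$ axis. Create a pinch just before each of them if the sign is positive, and just after if it is negative. The arcs of these pinches slide to $a$ and $b$.

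(S3) Join $a$ to a model, and let the lowest strand touch the $x$ axis at two neighboring points instead of one. The two arcs are parallel, and they meet the axis in the order in which a pin of that sign travels along it. \endpf

\subsection{Removing the lifts}

Number the lifts of an arc $a$ by consecutive integers $j$, and write $A_j$ for the corresponding morphisms $\Psi(a)$. Put $D_j(a)=A_{j+1}A_j^{-1}$, and call $a$ {\em tame} if all these loops are trivial. Tameness is constant along paths of arcs. If the lifts $j$ and $j+1$ of $a$ both commute with the same lifted arc $b$, then
\begin{equation}\label{defect}
D_j(a)=\Psi(b)\,D_j(a|b)\,\Psi(b)^{-1}.
\end{equation}
For radial arcs of a pin, we number the lifts by continuing the angle from the beginning of the pin. Then $A_j$ is the same for all radial arcs of a given sign. If a turn is added to the pin before an arc, the number of each of its lifts drops by $1$. If it is added after the arc, the numbers do not change.

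\begin{proposition}\label{tame}
Every arc is tame, and any two disjoint arcs commute.
\end{proposition}

\pf Subtracting $2\pi$ from the lifts of all negative arcs exchanges the roles of the two signs in Lemma \ref{squares}. So in each step it is enough to treat one sign.

\medskip
{\em Step 1. A radial arc with the sign of its pin is tame if the winding exceeds $2\pi$.} Remove one turn from the pin, and take $a,b$ as in (S3), with $a$ first and both lifts numbered $j$. Then $\Psi(a)=\Psi(b)$, so $\Psi(b|a)=\Psi(a|b)$. These are radial arcs of the given pin, with lifts numbered $j-1$ and $j$. Since $j$ is arbitrary, the claim follows.

\medskip
{\em Step 2. For a positive radial arc of a negative pin with winding exceeding $4\pi$, the loop $D_j$ is independent of $j$.} Remove one turn. On the remaining pin take a positive radial arc $a$ and a negative radial arc $c$, exactly one turn apart. By Step 1, the morphism $C=\Psi(c)$ depends neither on the position of $c$ nor on its lift. By (S1), any two consecutive lifts of $a$ commute with a suitable lift of $c$. Apply (\ref{defect}), first with $c$ after $a$ and then with $c$ before $a$. Writing $D_j$ for the loops of the original pin, we get
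$$C\,D_j\,C^{-1}=D_j(a)=C\,D_{j-1}\,C^{-1}.$$

\medskip
{\em Step 3. Let $a$ be as in Step 2, and let $b$ be a positive arc which misses the cylinder of the pin. Then $a$ and $b$ commute for all lifts.} Write $A_j,B_k,A_j',B_k'$ for the morphisms of $a,\ b,\ a|b,\ b|a$. We can slide $a$ along the pin into the page of $b$ at two places, one turn apart. By (S2), after shifting the numbering,
$$A_jB_k'=B_kA_j'\qquad\mbox{for }j=k\mbox{ and }j=k-1.$$
By Step 2 the loops $D=D_j(a)$ and $D'=D_j(a|b)$ do not depend on $j$. By (\ref{defect}), $DB_k=B_kD'$ for every $k$. Hence for all $j$ and $k$,
$$A_jB_k'=D^{j-k}A_kB_k'=D^{j-k}B_kA_k'=B_k(D')^{j-k}A_k'=B_kA_j'.$$

\medskip
{\em Step 4. Positive arcs with $\theta_b<\theta_a<\theta_b+2\pi$ commute.} Push the braid along $a$, so that $a$ is radial on a short negative pin whose cylinder misses $b$. Let $c$ be a negative radial arc just after $a$, with $\theta_c$ slightly larger than $\theta_a$. The three stabilizations span a cube. By (S1), the four faces which involve $c$ commute. So $a$ and $b$ commute if $a|c$ and $b|c$ do. Repeat this once. The winding of the pin now exceeds $4\pi$, and Step 3 applies.

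\medskip
{\em Step 5.} Let $a$ be any positive arc. Make it radial on a positive pin, and let $b$ be a positive radial arc, a small angle $\epsilon$ after it. By Step 4 they commute both for $\theta_a=\theta_b-\epsilon$ and for $\theta_a=\theta_b+2\pi-\epsilon$. The arc $a|b$ is tame by Step 1, so $a$ is tame by (\ref{defect}).

Finally, perturb any two disjoint arcs into different pages. We may now choose their lifts freely, so they commute by (S1) or by Step 4. \endpf

\np{\bf Proof of Theorem \ref{main}.} We show that $X\to\cE$ is 2-connected for every $X$ as in \S3.2. By Lemma \ref{edges} and Proposition \ref{tame}, $\Psi$ sends each word to a morphism of $\Pi(X)$ which is homotopic to it in $\cE$, and $\Psi$ respects (R1) and (R2). It sends the word of a generic path in $X$ to the class of that path.

Every link is isotopic to a closed braid, and so by Theorem 0 to a link of $\cH^0$. By Proposition \ref{markov}, each path in $\cE$ between such links is homotopic to a word, and hence to a path in $X$. If a generic loop in $X$ is null-homotopic in $\cE$, its word follows from (R1) and (R2), so the loop is null-homotopic in $X$. This proves the assertions on $\pi_0$ and $\pi_1$.

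For $\pi_2$, fix a link and let $\hat\cE\to\cE$ be the fibration whose points are the paths starting at it. Replace each space above by its pullback to $\hat\cE$. The weak equivalences of Theorem 0 and Lemma \ref{edges} pull back to weak equivalences. Every other construction was an isotopy, a family of isotopies, or a deformation of a given family, and all of these lift. So the same argument shows that $\hat X\to\hat\cE$ is bijective on $\pi_0$ and $\pi_1$. Since $\hat\cE$ is contractible, the homotopy fiber $\hat X$ is connected and simply connected. Thus $\pi_2(\cE,X)=0$. \endpf

\section{A trapped component}

In the proof of Lemma \ref{edges}, a minimum could pass a pinch only after it had acquired a crossing with the pinched strand, and that crossing came from the end of the diagram. Two pinches can block the way to both ends. This is the source of Theorem \ref{sharp}.

Fix two components $K$ and $L$. Let $W\subset\cH$ be the set of links with the following properties.
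\begin{enumerate}
\item[(1)] On $K$ the function $y$ changes sign exactly twice. So the projection of $K$ to the $xy$ plane consists of two graphs, $y=h_+(x)\ge0$ and $y=-h_-(x)\le0$.
\item[(2)] $K$ has a pinch to the left of all of $L$, and a pinch to the right of all of $L$.
\item[(3)] Along $L$ we have $-h_-(x)<y<h_+(x)$.
\end{enumerate}

\begin{proposition}\label{trap}
$W$ is closed in $\cH$. There is a continuous map $\mu$ from a neighborhood of $W$ to $\R^2$ with $\mu^{-1}(0)=W$. The signs of its two coordinates record how the pinches of $K$ to the left and to the right of $L$ have been resolved.
\end{proposition}

\pf Consider a limit in $\cH$ of links in $W$. It satisfies (1), and it satisfies (2) and (3) with weak inequalities. Its pinches are not extrema, so the range of $x$ on $L$ lies in the interior of the range on $K$.

Suppose that $h_+(x_0)=0$ at a level $x_0$ met by $L$. Then $K$ has a pinch at that level, and $h_+^2=O(|x-x_0|^{4/3})$. At that level $y\le0$ on $L$, and since $L$ is a closed curve it has a critical point there. If this is a pinch, the two components meet on the $x$ axis. If it is not, then $y^2$ grows like $|x-x_0|$ on its upper branch, contradicting $y\le h_+$. So $h_+>0$ over the range of $L$, and likewise $h_->0$. This gives (2). Equality in (3) would now be a tangency of two graphs off the $x$ axis, which is a double point of the link. Hence $W$ is closed.

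Near a link of $W$, the two extrema of $K$ persist and divide $K$ into an upper and a lower arc. In their interiors choose compact subarcs $J_+$ and $J_-$, whose interiors contain all pinches to the left of $L$, and which contain none to its right. Put
$$\mu_1=\min\Big(\min_{J_+}y,\ \min_{J_-}(-y)\Big).$$
Then $\mu_1>0$ if the global minimum is the only critical point of $K$ to the left of $L$. We have $\mu_1<0$ if $y$ has further sign changes there, and $\mu_1=0$ otherwise. These signs do not depend on the choices. Define $\mu_2$ in the same way on the right, and patch by a partition of unity. Condition (3) is open, so $\mu=(\mu_1,\mu_2)$ vanishes exactly on $W$. \endpf

\np{\bf Proof of Theorem \ref{sharp}.} By excision, the generator of $H^2(\R^2,\R^2-0)$ pulls back under $\mu$ to a class $w\in H^2(\cH,\cH-W;\mathbb{Z})$.

Let $K$ be the split unknot, and let $L$ be any other component. Represent all components except $K$ by a small link without pinches, and let $K$ be a large holonomic circle whose projection surrounds it. Push the upper strand of $K$ down to the $x$ axis once on each side of the small link. Resolving these two pinches independently gives a disc $Q$ in $\cH$. It meets $W$ only at its center, and $\mu|Q$ has local degree $\pm1$ there. So $w(Q)=\pm1$.

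In a link of $W$, the global minimum of $L$ lies between two pinches. Therefore the open set $X=\cH-W$ satisfies the hypothesis of \S3.2, and $\pi_2(\cE,X)=0$ by the proof of Theorem \ref{main}. So there is a disc $Q'$ in $\cH-W$ which has the same boundary as $Q$, and is homotopic to $Q$ in $\cE$ relative to the boundary. The sphere $Q\cup Q'$ is null-homotopic in $\cE$, and $w$ takes the value $\pm1$ on it. Hence it has infinite order in $\pi_2(\cH)$. \endpf

\np{\bf Remark:} Birman and Wrinkle contrasted their theorem with the behavior of Legendrian knots, and the contrast persists in families. For Legendrian knots in $S^3$, Mart\'{\i}nez-Aguinaga \cite{MA} shows that the inclusion in the space of smooth knots is not surjective on $\pi_2$ for the unknot, and he records that surjectivity on $\pi_1$ is open in general. For holonomic knots in $\R^3$ both maps are surjective, by Theorem \ref{main}.

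\end{document}
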